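\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\rr{{\bf R}}
\def\cc{{\bf C}}
\def\calm{\mathcal{M}}
\def\calg{\mathcal{G}}
\def\pp{\mathfrak{p}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ext{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The geography of $\zz^n$]{The Geography of Topological 4--Manifolds with Free Abelian Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotschick's invariant $p(G)$ is the least value of $\chi-\sigma$ on closed oriented topological 4--manifolds with fundamental group $G$. Kirk and Livingston proved that $p(\zz^n)\le\frac{13}{28}n^2$ for infinitely many $n$. We show that $p(\zz^n)=2n-O(\log n)$, and that $p(\zz^n)\le 2n-4$ for $n\ge2$, with equality when $n=2^k+1$. For $n\ge 70$ we express $p(\zz^n)$ exactly in terms of the linear algebra of real 4--forms, and use it to find the least Euler characteristic at every signature to within 5.
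\end{abstract}

\maketitle

\section{Introduction}

A closed oriented 4--manifold with fundamental group $\zz^n$ has second Betti number at least $C(n,2)=n(n-1)/2$. This article is concerned with how that homology can be divided between the positive and negative parts of the intersection form.

The subject begins with Hausmann and Weinberger~\cite{hw}, who studied the least Euler characteristic $q(G)$ of a 4--manifold with fundamental group $G$, and Kotschick~\cite{ko}, who introduced the least value $p(G)$ of $\chi-\sigma$. Kirk and Livingston computed $q(\zz^n)$ in~\cite{kl1}. In~\cite{kl2} they considered the whole {\em geography} $\calg(G)$, the set of pairs $(\sigma,\chi)$ that occur. It is encoded by the function $q_G(\sigma)$ giving the least Euler characteristic at signature $\sigma$. They found $\calg(\zz^n)$ for $n\le 6$. For large $n$ they had the lower bound $p(\zz^n)\ge0$, and they proved that
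$$p(\zz^n)\le \tfrac{13}{28}\,n^2\quad\text{for infinitely many } n$$
\cite[Theorem 6.1]{kl2}. We know of no later improvement of either bound. Their Problem 10 asks for the asymptotic behavior of $\calg(\zz^n)$, and in particular whether $p(\zz^n)/n^2$ could tend to zero.

We solve that problem for topological manifolds, the category in which the invariants of~\cite{kl2} are first defined. All manifolds below are closed, connected, oriented and topological. The examples of Kirk and Livingston are smooth. Ours are obtained with Freedman's embedding theorem, and we make no claim that they can be smoothed.

\medskip
\noindent{\bf Summary of main results.}

The growth of $p(\zz^n)$ turns out to be linear. The following is part of Theorem~\ref{pthm}.

\medskip
\noindent{\bf Theorem.} {\em For all $n\ge2$,
$$2n-12\log_2n+4\ \le\ p(\zz^n)\ \le\ 2n-4 .$$
The upper bound is attained whenever $n=2^k+1$.}
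\medskip

Behind these estimates is an exact formula. A class $\alpha\in H_4(\zz^n)$ defines a symmetric pairing $\phi_\alpha(x,y)=\langle x\wedge y,\alpha\rangle$ on $\ext^2\rr^n$. Let $\nu_n$ be the least codimension of a subspace on which one of these pairings is positive definite. Theorem~\ref{pthm} and Corollary~\ref{qcor} give the following.

\medskip
\noindent{\bf Theorem.} {\em Let $n\ge70$. Then $p(\zz^n)=2-2n+2\nu_n$, and for every integer $\sigma$,
$$0\ \le\ q_{\zz^n}(\sigma)-\max\{\,2-2n+C(n,2),\ |\sigma|+p(\zz^n)\,\}\ \le\ 5 .$$}

In particular, the sets $n^{-2}\calg(\zz^n)$ converge to the region $\chi\ge\max\{\frac12,|\sigma|\}$. We do not have a closed formula for $\nu_n$ valid for all $n$. It is bounded below by the immersion dimension of $\rr P^{n-1}$, which is the source of the logarithm. Some irregularity is really present, since $p(\zz^n)\le 2n-18$ when $n\ge24$ is divisible by 8.

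The proofs have two independent parts. In Section~\ref{secforms} we find classes $\alpha$ for which $\phi_\alpha$ is positive definite in codimension $2n-3$. A manifold representing such a class may have a great deal of homology besides that coming from the group. In Section~\ref{secsplit} we show how to remove it, one rank at a time. Theorem~\ref{split} says the following.

\medskip
\noindent{\bf Theorem.} {\em Suppose that $\pi_1(M)\cong\zz^n$, $n\ge2$, and that $b^+(M),b^-(M)\ge 3n/2$. If the lattice of spherical classes in $H_2(M)$ is the orthogonal sum of $\langle\pm1\rangle$ and an odd lattice, then the summand $\langle\pm1\rangle$ can be removed without changing the fundamental group or the class represented in $H_4(\zz^n)$.}
\medskip

The closest earlier result is that of Hambleton and Teichner~\cite{ht}, who showed that a manifold with fundamental group $\zz$ and $b^\pm\ge3$ is the connected sum of $S^1\times S^3$ and a simply connected manifold. For larger groups there are the cancellation theorems of Crowley--Sixt~\cite{cs} and Khan~\cite{kh}. Those compare two given manifolds, whereas here the existence of the smaller manifold is what has to be proved.

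The two parts are combined in Section~\ref{secgeo}, and Section~\ref{secprob} lists what remains open.

\section{Notation and Basic Results}\label{secnot}

Throughout, $G=\zz^n$ with $n\ge2$, and $C=C(n,2)$. For a symmetric form, $b^+$ and $b^-$ are the largest dimensions of positive and negative definite real subspaces. A lattice, possibly degenerate, is {\em odd} if it contains a vector of odd square. The hyperbolic plane is denoted $H$.

As in~\cite{kl2}, $\calm(G,\alpha)$ is the class of 4--manifolds $M$ with a map $M\to T^n$ that induces an isomorphism on $\pi_1$ and carries $[M]$ to $\alpha\in H_4(G)$. This class is non-empty. For $M$ in it, $H^2(M)$ is free abelian, and $H^2(G)=\ext^2\zz^n$ maps isomorphically to a direct summand $I(M)\subset H^2(M)$ on which the intersection form is $\phi_\alpha$. See~\cite[Section 2 and Theorem 5.2]{kl2}. We have
\begin{equation}\label{euler}
\chi(M)=2-2n+\beta_2(M),\qquad \chi(M)-\sigma(M)=2-2n+2b^-(M).
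\end{equation}

\begin{definition}
Set $\nu(\alpha)=C-b^+(\phi_\alpha)$ and $\nu_n=\min\{\nu(\alpha)\ |\ \alpha\in H_4(\zz^n)\}$.
\end{definition}

We regard a class $\alpha\in H_4(G;\rr)$ as a 4--form on $\rr^n$. The number $\nu(\alpha)$ is unchanged by positive scaling and does not increase under small perturbations. Hence real classes give the same minimum $\nu_n$.

Let $\Sigma(M)\subset H_2(M)$ be the image of the Hurewicz map, with the restricted intersection form. By Hopf's theorem it is the kernel of $H_2(M)\to H_2(G)$, so it is Poincar\'e dual to $I(M)^\perp$.

\begin{lemma}\label{basic}
If $M\in\calm(G,\alpha)$, then $b^-(\Sigma(M))=b^-(M)-\nu(\alpha)$. In particular, $b^-(M)\ge\nu(\alpha)$ and $p(\zz^n)\ge 2-2n+2\nu_n$.
\end{lemma}

\begin{proof}
Over $\rr$, write $I(M)=I_+\oplus I_-\oplus I_0$, with $I_\pm$ definite and $I_0$ the radical. There is an orthogonal decomposition $H^2(M;\rr)=I_+\oplus I_-\oplus(I_0\oplus I_0^*)\oplus W$ in which the third summand is hyperbolic. Then $I(M)^\perp=I_0\oplus W$, while $\nu(\alpha)=\dim I_-+\dim I_0$. The last assertion follows from (\ref{euler}).
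\end{proof}

\section{The Pairings $\phi_\alpha$}\label{secforms}

\subsection{Upper bounds for $\nu_n$}

We identify a 4--form $\alpha$ with the quadratic form $\xi\mapsto\frac12\phi_\alpha(\xi,\xi)$ on $\ext^2\rr^n$. The 4--forms are then exactly the linear combinations of the Pl\"ucker quadrics
\begin{equation}\label{pl}
\xi_{ab}\xi_{cd}-\xi_{ac}\xi_{bd}+\xi_{ad}\xi_{bc},\qquad a<b<c<d .
\end{equation}
We will see that one of them is positive definite on the subspace given by the $2n-3$ equations $\sum_{a<b,\ a+b=k}\xi_{ab}=0$. These equations are a skew version of polynomial multiplication. The analogous subspace of a tensor product was shown by Johnston~\cite{jo} to have a similar positivity property, and that result suggested ours. Using 4--forms to obtain positivity on $\ext^2\rr^n$ is an idea of Thorpe~\cite{th}.

It costs little to work with blocks of coordinates. Let $\rr^n=U_1\oplus\cdots\oplus U_m$. Then $\ext^2\rr^n=\bigoplus_{a\le b}P_{ab}$, where $P_{aa}=\ext^2U_a$ and $P_{ab}=U_a\otimes U_b$ for $a<b$. Write $\xi^{ab}$ for the component of $\xi$ in $P_{ab}$.

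\begin{lemma}\label{blocks}
Let $r_2,\dots,r_{2m}$ be non-negative integers. Suppose that for each $a\le b$ we are given a linear map $\pi_{ab}\colon P_{ab}\to\rr^{r_{a+b}}$ and a 4--form $\psi_{ab}$ that is positive definite on $\ker\pi_{ab}$, where $\psi_{aa}\in\ext^4U_a^*$ and $\psi_{ab}\in\ext^2U_a^*\otimes\ext^2U_b^*$ for $a<b$. Then $\nu_n\le\sum r_k$.
\end{lemma}

\begin{proof}
We use the following consequence of the compactness of the unit sphere: if a quadratic form $\theta$ is positive semidefinite and $\theta'$ is positive definite on the null space of $\theta$, then $\theta'+t\theta$ is positive definite for large $t$. Fix $t$ so that $\psi_{ab}+t|\pi_{ab}|^2$ is positive definite on $P_{ab}$ for all $a\le b$. Let
$$N=\Big\{\xi\ \Big|\ \sum_{a+b=k}\pi_{ab}\xi^{ab}=0\text{ for all }k\Big\},\qquad F_k=\bigoplus_{a+b\ge k}P_{ab}.$$

We claim that the quadratic form
$$\theta_k(\xi)=\sum_{a+b=k}\Big(\psi_{ab}(\xi^{ab})+t\,|\pi_{ab}\xi^{ab}|^2\Big)-t\,\Big|\sum_{a+b=k}\pi_{ab}\xi^{ab}\Big|^2$$
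agrees on $F_k$ with a 4--form. First, $\psi_{ab}(\xi^{ab})=\psi_{ab}(\xi)$ for $\xi\in F_k$ and $a+b=k$. This is clear if $a=b$, and if $a<b$ the difference is bilinear in $\xi^{aa}$ and $\xi^{bb}$, of which the first is zero. The remaining part of $\theta_k$ is a linear combination of products of a coordinate of $\xi^{ad}$ and a coordinate of $\xi^{bc}$, where $a<b\le c<d$ and $a+d=b+c=k$. Such a product is one term of a quadric (\ref{pl}). Each of the other two terms has a factor from $\xi^{ab}$ or $\xi^{ac}$, and these vanish on $F_k$. This proves the claim.

On $N\cap F_k$ the form $\theta_k$ is positive semidefinite, with null space $N\cap F_{k+1}$. By downward induction on $k$, starting from $F_{2m+1}=0$, some 4--form is positive definite on $N\cap F_k$. For $k=2$ this space is $N$, whose codimension is at most $\sum r_k$.
\end{proof}

\begin{theorem}\label{upper}
For all $n\ge2$, $\nu_n\le 2n-3$. If $n\ge16$ is divisible by 8, then $\nu_n\le2n-10$.
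\end{theorem}

\begin{proof}
For the first bound take $\dim U_a=1$, $\psi_{ab}=0$, and $\pi_{ab}$ an isomorphism to $\rr$ for $a<b$. Here $P_{aa}=0$, $r_2=r_{2n}=0$, and all other $r_k$ equal 1.

For the second take $U_a=\rr^8$, and let $J_1,\dots,J_7$ be anticommuting orthogonal complex structures on $\rr^8$. The products of $k$ distinct $J_i$, for $k=0,1,2,3$, span mutually orthogonal spaces $D_k$ of $8\times8$ matrices. Their dimensions are $1,7,21,35$, and $D_1\oplus D_2$ is the space of skew matrices. Counting signs shows that the operators
$$X\mapsto\sum_iJ_iXJ_i^{-1},\qquad X\mapsto\sum_{i<j}(J_iJ_j)X(J_iJ_j)^{-1}$$
act on $D_0,\dots,D_3$ by the scalars $(7,-5,3,-1)$ and $(21,9,1,-3)$.

Regard 2--forms and bivectors as skew matrices. Then
$$\phi_{K\wedge K'}(\xi,\xi)=2K(\xi)K'(\xi)-\operatorname{tr}(K\xi K'\xi).$$
It follows that $\psi_{aa}=-\sum J_i\wedge J_i$ is positive definite on $D_2$, which has codimension 7 in $P_{aa}$. If $K$ is a 2--form on $U_a$ and $K'$ is its copy on $U_b$, the displayed expression has the value $-\langle KXK^{T},X\rangle$ at $X\in P_{ab}$. So for
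$$\psi_{ab}=\sum_{i<j}(J_iJ_j)\wedge(J_iJ_j)'-\sum_iJ_i\wedge J_i'$$
the pairing on $P_{ab}$ has eigenvalues $(-14,-14,2,2)$ on $D_0,\dots,D_3$, and is positive definite in codimension 8. Apply Lemma~\ref{blocks} with $r_2=r_{2m}=7$ and all other $r_k=8$.
\end{proof}

\subsection{Lower bounds for $\nu_n$}

Here we use the classical relation between nonsingular bilinear maps and immersions of projective spaces; see~\cite{gi}. Let $s(m)$ be the number of ones in the binary expansion of $m$. Davis~\cite{da} proved that for $m\ge1$,
\begin{equation}\label{davis}
\rr P^{2(m+s(m)-1)}\text{ does not immerse in }\rr^{4m-2s(m)}.
\end{equation}

\begin{theorem}\label{lower}
For all $n\ge2$, $\nu_n\ge 2n-6\lfloor\log_2n\rfloor+1$. In particular, $\nu_n\ge3n/2$ for $n\ge70$. If $n=2^k+1$, then $\nu_n=2n-3$.
\end{theorem}

\begin{proof}
Let $\phi_\alpha$ be positive definite on a subspace $N$ of codimension $r=\nu_n$. Since $\phi_\alpha(x\wedge y,x\wedge y)=0$, the space $N$ contains no nonzero decomposable bivector. The tangent space of $\rr P^{n-1}$ at a line $\gamma$ is $\gamma\otimes\gamma^\perp$. Thus $x\otimes y\mapsto x\wedge y$ embeds the tangent bundle in the trivial bundle with fiber $(\ext^2\rr^n)/N\cong\rr^r$. In particular $r\ge n-1$, which gives the first inequality for $n\le8$.

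For $n>8$, $\rr P^{n-1}$ is not parallelizable. So $r>n-1$, and $\rr P^{n-1}$ immerses in $\rr^r$ by Hirsch's theorem~\cite{hi}. Put $\ell=\lfloor\log_2n\rfloor$ and $m=\lfloor(n-1)/2\rfloor-\ell+1$. Then $1\le m<2^\ell$, so $s(m)\le\ell$ and $2(m+s(m)-1)\le n-1$. By (\ref{davis}),
$$r\ge4m-2\ell+1\ge2n-6\ell+1.$$
This is at least $3n/2$ when $n\ge12\ell-2$, which holds for $n\ge70$.

If $n=2^k+1$, a complement of the tangent bundle has total Stiefel--Whitney class $(1+a)^{-n}=1+a+\cdots+a^{n-2}$, where $a$ generates $H^1(\rr P^{n-1};\zz/2)$. Hence $r-(n-1)\ge n-2$, and Theorem~\ref{upper} gives equality.
\end{proof}

\subsection{Integral pairings with cyclic discriminant group}

The next proposition will be used to control $\beta_2$. It is not needed for the results on $p(\zz^n)$. The {\em discriminant group} of a non-degenerate lattice $\Gamma$ is $\Gamma^*/\Gamma$.

\begin{prop}\label{cyclic}
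Let $n\ge8$. Then $\nu_n\le C-\nu_n$, and for each integer $j$ with $\nu_n\le j\le C-\nu_n$ there is an $\alpha\in H_4(\zz^n)$ such that $\phi_\alpha$ is non-degenerate, has $b^-=j$, and has cyclic discriminant group.
\end{prop}

\begin{proof}
Let $d=\dim H_4(G;\cc)$, and let $Z\subset H_4(G;\cc)$ be the variety on which $\phi_\alpha$ has nullity at least 2. We first show that $\dim Z\le d-2$ and that a generic $\phi_\alpha$ is non-degenerate.

Let $Y$ be the variety of pairs $(\alpha,[\xi])$, where $[\xi]\in{\bf P}(\ext^2\cc^n)$ lies in the radical of $\phi_\alpha$. For fixed $\xi$ this imposes $C-\kappa$ independent linear conditions on $\alpha$, where $\kappa$ is the dimension of the kernel of $\xi\wedge\colon\ext^2\cc^n\to\ext^4\cc^n$. Putting $\xi$ in the normal form $x_1\wedge x_2+x_3\wedge x_4+\cdots$ gives the following table.
$$\begin{array}{l|ccc}
\text{rank of }\xi&2&4&\ge6\\ \hline
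\text{dimension of the set of such }[\xi]&2n-4&4n-11&C-1\\
\kappa&2n-3&5&0
\end{array}$$
Since $C\ge4n-5$ for $n\ge8$, we get
$$\dim Y\le d-C+\max\{4n-7,\ 4n-6,\ C-1\}=d-1.$$
So a generic $\phi_\alpha$ is non-degenerate. The fibers of $Y$ over $Z$ have positive dimension, so $\dim Z\le d-2$. Consequently a generic line through a point outside $Z$ misses $Z$.

Let $\mathcal U_j$ be the open cone of real $\alpha$ for which $\phi_\alpha$ is non-degenerate with $b^-=j$. Perturbing a class that realizes $\nu_n$ shows that $\mathcal U_{\nu_n}$ is non-empty. So is $\mathcal U_{C-\nu_n}=-\mathcal U_{\nu_n}$, whence $\nu_n\le C-\nu_n$. Join these two cones by a segment missing $Z$. It contains finitely many degenerate pairings, and $b^-$ changes by at most one in crossing each. Thus $\mathcal U_j$ is non-empty for all $j$ in the stated range.

By~\cite{kl1}, for $n\ge6$ there is a manifold with fundamental group $\zz^n$ and $\beta_2\le C+1$. Let $\alpha_0$ be its class. Then $\phi_{\alpha_0}$ is the restriction of a unimodular form to a summand of corank at most one, so it has nullity at most one over every field. Choose an integral $\alpha_1\in\mathcal U_j$ such that the complex line $\alpha_0+t\alpha_1$ misses $Z$. The minors of size $C-1$ of $\phi_{\alpha_0+t\alpha_1}$ have no common complex zero, so the ideal they generate in $\zz[t]$ contains an integer $D>0$.

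Take $\alpha=\alpha_0+t\alpha_1$, where $t$ is a multiple of $D$ large enough that $\alpha\in\mathcal U_j$. Modulo a prime dividing $D$ we have $\phi_\alpha\equiv\phi_{\alpha_0}$. Modulo any other prime one of the minors is nonzero. Thus $\phi_\alpha$ has nullity at most one modulo every prime, and its discriminant group is cyclic.
\end{proof}

\section{Removing Spherical Classes}\label{secsplit}

This section proves the following theorem.

\begin{theorem}\label{split}
Let $M\in\calm(G,\alpha)$ satisfy $b^+(M),b^-(M)\ge3n/2$. Suppose there is an orthogonal decomposition $\Sigma(M)=\langle\pm1\rangle\oplus\Sigma'$ with $\Sigma'$ odd. Then there is an $M'\in\calm(G,\alpha)$ with
$$\Sigma(M')\cong\Sigma',\qquad b^\pm(M')=b^\pm(M)-1,\qquad b^\mp(M')=b^\mp(M).$$
\end{theorem}

By reversing orientation, we may assume that the summand is $\langle1\rangle$. The main point is to lift its generator to an element of $\pi_2(M)$ whose equivariant self-intersection is exactly 1.

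Let $\Lambda=\zz[G]$, with involution $\bar g=g^{-1}$, augmentation $\epsilon$, and augmentation ideal $\Delta$. Let $A$ be the fixed ring of the involution. It is noetherian of Krull dimension $n+1$, and $\Lambda$ is a finite $A$--module. Write $\Tr a=a+\bar a$ and $J=A\cap\Delta$. The ideal $J$ is spanned by the elements $2-g-\bar g=(1-g)(1-\bar g)$, and
\begin{equation}\label{trace}
\Tr\Delta=J,\qquad \Tr\Lambda=\{a\in A\ |\ \epsilon(a)\text{ is even}\}.
\end{equation}

The finitely generated $\Lambda$--module $L=\pi_2(M)=H_2(M;\Lambda)$ carries the hermitian intersection form $\lambda$, which we take to be linear in the first variable. The integer $\epsilon\lambda(x,y)$ is the intersection number of the images of $x$ and $y$ in $H_2(M)$. We view
$$Q(x)=\lambda(x,x)$$
as a quadratic form on the $A$--module $L$, with polar form $B(x,y)=\Tr\lambda(x,y)$. Finally, put $w=\min\{b^+(M),b^-(M)\}-n+1$. Then
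\begin{equation}\label{w}
\chi(M)=|\sigma(M)|+2w,\qquad 2w\ge n+2,\qquad w\ge2 .
\end{equation}

\subsection{The form away from the augmentation ideal}

Let $R$ be a commutative semilocal $\Lambda$--algebra with compatible involution, containing an element $c$ with $c+\bar c=1$. Over such a ring hermitian forms have unique quadratic refinements, and symmetric and quadratic $L$--theory agree. We use two standard results.

\begin{enumerate}
\item[(a)] (Ranicki~\cite{ra}.) The symmetric signature is a homomorphism from the oriented topological bordism group $\Omega_4(T^n)$ to the Witt group of nonsingular hermitian forms on finitely generated free $R$--modules, taken modulo hyperbolic forms. If $H_*(X;R)$ is concentrated in degree 2, its value on $X$ is the class of the intersection form. If $X$ is simply connected, its value is $\sigma(X)\langle1\rangle$.
\item[(b)] (Cancellation; see~\cite{ba,mkv}.) If $V$ and $V'$ are such forms, $V\oplus H^h\cong V'\oplus H^h$, and $V'$ has $H^2$ as an orthogonal summand, then $V\cong V'$.
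\end{enumerate}

\begin{lemma}\label{local}
If $\pp$ is a prime of $A$ not containing $J$, then the hermitian form $(L_\pp,\lambda)$ over $\Lambda_\pp$ has $H^w$ as an orthogonal summand.
\end{lemma}

\begin{proof}
The ring $R=\Lambda_\pp$ has either one maximal ideal or two conjugate ones. Since $1-\bar g$ is a unit multiple of $1-g$, the elements $g\in G$ for which $1-g$ is not a unit of $R$ form a subgroup $G_0$. It is proper because $J\not\subset\pp$. So any basis of $G$ has a member $g_1\notin G_0$. Multiplying the members that lie in $G_0$ by $g_1$, we get a basis $g_1,\dots,g_n$ with every $1-g_i$ a unit. The element $c=(1-g_1)^{-1}$ satisfies $c+\bar c=1$.

We have $H_0(M;R)=H_1(M;R)=0$, and by duality $H^4(M;R)=H^3(M;R)=0$. The chain complex of $M$ over $R$ is therefore equivalent to the single module $L_\pp$ in degree 2. This module is stably free, hence free, of rank $\chi(M)$, and $\lambda$ is nonsingular on it.

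The topological bordism groups of a point vanish in degrees 1, 2 and 3, and in degree 4 are generated by simply connected manifolds~\cite{fq}. Thus $M\to T^n$ is bordant to the disjoint union of a simply connected manifold of signature $\sigma(M)$ and a number of coordinate 4--tori for the basis $g_1,\dots,g_n$. These tori are $R$--acyclic, since the $1-g_i$ are units. By (a) and the rank formula in (\ref{w}), the forms $L_\pp$ and $\langle\pm1\rangle^{|\sigma(M)|}\oplus H^w$ become isometric after adding the same number of hyperbolic planes. By (b) they are isometric.
\end{proof}

Say that a quadratic module $(V,Q)$ with polar form $B$ has {\em index at least $m$} if it contains $u_1,\dots,u_m,v_1,\dots,v_m$ such that $Q$ vanishes on the span of the $u_i$ and on the span of the $v_i$, and $B(u_i,v_j)=\delta_{ij}$.

\begin{lemma}\label{cover}
There are $f_1,\dots,f_s\in J$, generating an ideal with the same radical as $J$, and integers $m_i\ge2$, such that the quadratic $A[1/f_i]$--module $L[1/f_i]$ has index at least $m_i$ and
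$$m_i\ge\dim A/(f_1,\dots,f_{i-1})+1 .$$
\end{lemma}

\begin{proof}
Let $\pp$ be a prime not containing $J$. By Lemma~\ref{local} there is an $f\in J-\pp$ such that $L[1/f]$ contains $w$ orthogonal hermitian hyperbolic pairs. By (\ref{trace}) there is a $c\in\Lambda[1/f]$ with $\Tr c=1$. Each hermitian pair $e,e'$ gives a pair $u=e$, $v=ce'$, so the index is at least $w$.

Suppose also that $\delta_g=(g-\bar g)^2\notin\pp$ for some $g\in G$. We may then take $f$ divisible by $\delta_g$. The form $Q$ vanishes on the spans of $\{e,ge\}$ and of $\{e',ge'\}$, and $B$ pairs these two sets by a matrix of determinant $4-(g+\bar g)^2=-\delta_g$. So in this case the index is at least $2w$.

Choose $f_1,\dots,f_r$ of the second kind whose principal open sets cover the complement in $\operatorname{Spec}A$ of the common zero set of the $\delta_g$. For these take $m_i=2w\ge n+2$. The quotient of $\Lambda$ by all the $\delta_g$ is finite over $\zz$, so $\dim A/(f_1,\dots,f_r)\le1$. Now choose $f_{r+1},\dots,f_s$ of the first kind whose principal open sets cover the complement of the zero set of $J$, and for these take $m_i=w\ge2$.
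\end{proof}

\subsection{Parametrizing a quadric}

Let $(V,Q)$ be a quadratic module of index at least $m$ over a commutative ring $S$, with $u_i,v_i$ as above. Let $V_i$ be the orthogonal complement of $\{u_i,v_i\}$; it is a direct summand. For $z\in V_i$, the Eichler transformation
$$E_i(z)x=x+B(x,v_i)z-\big(B(x,z)+Q(z)B(x,v_i)\big)v_i$$
preserves $Q$ and has inverse $E_i(-z)$. For $z_0\in V_m$ and $z_i\in V_i$, define
$$\Psi(z_0,z_1,\dots,z_m)=E_1(z_1)\cdots E_m(z_m)\big(z_0+(1-Q(z_0))u_m+v_m\big).$$
Every value of $\Psi$ satisfies $Q=1$. The converse below is a variant of Roy's transitivity theorem~\cite{ro}, and we give the proof in the form needed.

\begin{lemma}\label{param}
Suppose that $S$ is noetherian, $m\ge\dim S+2$, and $Q(z)\in B(z,V)$ for all $z\in V$. Then every $x\in V$ with $Q(x)=1$ is a value of $\Psi$.
\end{lemma}

\begin{proof}
Let $a_j=B(x,v_j)$ and $b_j=B(x,u_j)$ be the coefficients of $u_j$ and $v_j$ in $x$. For $i=1,\dots,m-1$ in turn, we replace $x$ by some $E_i(z)x$ so that every prime containing $b_1,\dots,b_i$ has height at least $i$.

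At step $i$ we take $z$ in the orthogonal complement $W$ of $u_1,v_1,\dots,u_i,v_i$. This leaves $b_1,\dots,b_{i-1}$ unchanged and replaces $b_i$ by
\begin{equation}\label{newb}
b_i-B(x,z)-Q(z)a_i .
\end{equation}
It suffices to make (\ref{newb}) avoid each of the finitely many primes $\pp$ minimal over $(b_1,\dots,b_{i-1})$. For each such $\pp$, choose $z_\pp\in W$ so that exactly one of the three terms in (\ref{newb}) lies outside $\pp$, as follows.
\begin{enumerate}
\item If $b_i\notin\pp$, take $z_\pp=0$.
\item If $b_i\in\pp$ and $a_i\notin\pp$, take $z_\pp=u_m$ or $v_m$ if one of these has $B(x,z_\pp)\notin\pp$. Otherwise take $z_\pp=u_m+v_m$.
\item If $a_i,b_i\in\pp$, the projection $x_W$ of $x$ to $W$ has $Q(x_W)=1-\sum_{j\le i}a_jb_j\notin\pp$. By hypothesis $Q(x_W)\in B(x_W,V)=B(x,W)$. Take $z_\pp\in W$ with $B(x,z_\pp)\notin\pp$.
\end{enumerate}
Let $t_\pp\in S$ lie outside $\pp$ and inside the other minimal primes. Then $z=\sum t_\pp z_\pp$ has the required property.

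Since $m-1>\dim S$, at the end $b_1,\dots,b_{m-1}$ generate the unit ideal. Write $b_m-1=\sum_{j<m}r_jb_j$ and apply $E_m(\sum_{j<m}r_ju_j)$. This makes $b_m=1$. A vector with $b_m=1$ and $Q=1$ has the form $z_0+(1-Q(z_0))u_m+v_m$ with $z_0\in V_m$. Inverting the $m$ transformations completes the proof.
\end{proof}

\subsection{Lifting a class of square one}

We now combine Newton's method with Lemma~\ref{param}, in the manner of the classical proofs of strong approximation.

\begin{prop}\label{lift}
Suppose $x_0,y_0\in L$ satisfy $\epsilon Q(x_0)=1$ and $\epsilon\lambda(y_0,x_0)=1$, and that $\epsilon Q(y_0)$ is even. Then there are $x\in x_0+\Delta L$ and $y\in y_0+\Delta L$ with $\lambda(x,x)=\lambda(y,x)=1$.
\end{prop}

\begin{proof}
For $x\in x_0+\Delta L$, put $y=y_0+(1-\lambda(y_0,x))x$. Then $y\in y_0+\Delta L$ and
\begin{equation}\label{y}
\lambda(y,x)=1+(1-\lambda(y_0,x))(Q(x)-1).
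\end{equation}
So it suffices to achieve $Q(x)=1$. For an ideal $\mathfrak b\subset\Delta$ of $\Lambda$ invariant under the involution, call $x\in x_0+\Delta L$ a {\em $\mathfrak b$--solution} if $Q(x)-1\in\Tr\mathfrak b$. By (\ref{trace}), $x_0$ is a $\Delta$--solution.

\smallskip
{\em Step 1. Every $(\mathfrak c+\mathfrak b)$--solution is congruent modulo $\mathfrak bL$ to a $(\mathfrak c+\mathfrak b^2)$--solution.} Here $\mathfrak b$ and $\mathfrak c$ are invariant ideals in $\Delta$. Write $Q(x)=1+\Tr(a'+a)$ with $a'\in\mathfrak c$ and $a\in\mathfrak b$. By (\ref{trace}), $Q(y)=\Tr r$ for some $r\in\Lambda$. Then
$$Q(x-ay)=1+\Tr\big(a'+a(1-\lambda(y,x))+a\bar ar\big),$$
and by (\ref{y}) the argument of $\Tr$ lies in $\mathfrak c+\mathfrak b^2$.

\smallskip
Let $f_1,\dots,f_s$ be as in Lemma~\ref{cover}. The radical of $(f_1,\dots,f_s)\Lambda$ contains each $(1-g)(1-\bar g)$, and hence each $1-g$. So this ideal contains a power of $\Delta$, and Step 1 yields an $(f_1,\dots,f_s)\Lambda$--solution. We remove the $f_i$ one at a time, starting with the last.

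Fix $i$, and put $\mathfrak a=(f_1,\dots,f_{i-1})\subset A$, $\mathfrak c=\mathfrak a\Lambda$, and $f=f_i$. Given a $(\mathfrak c+f\Lambda)$--solution, we must find a $\mathfrak c$--solution.

\smallskip
{\em Step 2. An $f$--adic solution.} Let $R=A/\mathfrak a$ and $V=L/\mathfrak aL$, with $f$--adic completions $\hat R$ and $\hat V=V\otimes_R\hat R$. Step 1 gives $(\mathfrak c+f^k\Lambda)$--solutions $x_k$, for $k=1,2,4,\dots$, with $x_{2k}\equiv x_k$ modulo $f^kL$. They converge to an element $\hat x\in\hat V$ with $Q(\hat x)=1$.

\smallskip
{\em Step 3. Approximation over $R[1/f]$.} Let $S=\hat R[1/f]$. Since $f$ lies in every maximal ideal of $\hat R$, either $S=0$ or
$$\dim S\le\dim R-1\le m_i-2.$$
Choose $c\in\Lambda[1/f]$ with $\Tr c=1$. The identity $Q(z)=B(z,cz)$ holds on $L[1/f]$, and therefore on $\hat V[1/f]=L\otimes_AS$. Define $\Psi$ using the $m_i$ pairs in $L[1/f]$ given by Lemma~\ref{cover}. By Lemma~\ref{param}, or trivially if $S=0$, the image of $\hat x$ in $\hat V[1/f]$ is a value of $\Psi$.

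Topologize $\hat V[1/f]$ by taking the images of the $f^k\hat V$ as basic neighborhoods of zero. Then $\Psi$ is continuous. The image of $V[1/f]$ is dense, and the same holds for the direct summands in which the arguments of $\Psi$ lie. Approximating those arguments, we find for any given $k$ an element $z\in V[1/f]$ with $Q(z)=1$ in $R[1/f]$, whose image in $\hat V[1/f]$ lies in the image of $\hat x+f^k\hat V=x_k+f^k\hat V$.

The cokernel of $f^kV\to V[1/f]$ consists of $f$--power torsion, so it is unchanged by tensoring with $\hat R$. Hence $z$ is the image of an element
$$x'=x_k+f^ku,\qquad u\in L .$$

\smallskip
{\em Step 4. For large $k$, $x'$ is a $\mathfrak c$--solution.} Clearly $x'\in x_0+\Delta L$. Consider the finitely generated $A$--module $T=\Tr\Lambda/\Tr\mathfrak c=\Tr\Lambda/\mathfrak a\Tr\Lambda$. Since $f\in\Tr\Lambda$, we have $T[1/f]=R[1/f]$. Take $k$ so large that $f^k$ annihilates the $f$--power torsion of $T$. Then $f^kT$ has no $f$--power torsion. Now
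$$Q(x')-1=(Q(x_k)-1)+f^k\Tr\lambda(x_k,u)+f^k\cdot f^kQ(u),$$
and $f^kQ(u)\in J\subset\Tr\Lambda$. So $Q(x')-1$ defines an element of $f^kT$. That element vanishes in $T[1/f]$ because $Q(z)=1$, and therefore it is zero.

\smallskip
After the case $i=1$ we have a $0$--solution, that is, $Q(x)=1$.
\end{proof}

\subsection{Surgery}

We use the sphere embedding theorem of Freedman and Quinn~\cite{fq}, in the form given by Powell, Ray and Teichner~\cite[Theorem B]{prt}. Let $X$ be an oriented 4--manifold with good (for instance, abelian) fundamental group. Suppose $s,y\in\pi_2(X)$ have $\lambda(s,s)=0$, $\lambda(s,y)=1$, and $\epsilon\lambda(y,y)$ even. Then $s$ is represented by a locally flat embedded sphere with trivial normal bundle which meets some immersed sphere transversely in a single point.

\begin{proof}[Proof of Theorem~\ref{split}]
Let $\xi$ generate the summand $\langle1\rangle$, and let $\eta\in\Sigma'$ have odd square. Lift $\xi$ and $\xi+\eta$ to $x_0,y_0\in L$, and let $x,y$ be given by Proposition~\ref{lift}. Let $X=M\#(-\cc P^2)$, and let $e$ be the class of the exceptional sphere. The classes $s=x+e$ and $y$ satisfy the hypotheses of the embedding theorem. Let $M'$ be the result of surgery on the embedded sphere.

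The dual sphere shows that the meridian is null-homotopic in the complement, so $\pi_1(M')=G$. The map to $T^n$ extends over the trace of the surgery, so $M'\in\calm(G,\alpha)$. The lattice $H_2(M')$ is $(\xi+e)^\perp/\zz(\xi+e)$. This is isometric to $\xi^\perp\subset H_2(M)$, compatibly with the maps to $H_2(G)$. The assertions follow.
\end{proof}

\section{The Geography of $\zz^n$}\label{secgeo}

\subsection{Kotschick's invariant}

The bound $b^-(M)\ge\nu(\alpha)$ of Lemma~\ref{basic} is sharp for every class with $\nu(\alpha)\ge\frac{3n}2-1$, by the next theorem.

\begin{theorem}\label{alphathm}
Let $\alpha\in H_4(\zz^n)$. For each integer $b\ge\max\{\nu(\alpha),\frac{3n}2-1\}$ there is an $M\in\calm(\zz^n,\alpha)$ with $b^-(M)=b$.
\end{theorem}

\begin{proof}
Adding copies of $-\cc P^2$ gives an $M\in\calm(\zz^n,\alpha)$ with $b^-(M)\ge b$. Suppose $b^-(M)>b$. Then $b^-(M)\ge3n/2$, and by Lemma~\ref{basic} some $v\in\Sigma(M)$ has $v\cdot v=-k<0$. Add $k+2n$ copies of $\cc P^2$, with generators $e_1,e_2,\dots$. This leaves $b^-$ unchanged and makes $b^+\ge3n/2$. The spherical class $v+e_1+\cdots+e_{k-1}$ has square $-1$, and its orthogonal complement contains the spherical class $e_k$ of odd square. Theorem~\ref{split} now lowers $b^-$ by one. Repeat until $b^-=b$.
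\end{proof}

\begin{theorem}\label{pthm}
Let $n\ge2$.
\begin{enumerate}
\item $2n-12\log_2n+4\le p(\zz^n)\le2n-4$.
\item If $n=2^k+1$, then $p(\zz^n)=2n-4$.
\item If $n\ge24$ is divisible by 8, then $p(\zz^n)\le2n-18$.
\item If $\nu_n\ge\frac{3n}2-1$, and in particular if $n\ge70$, then $p(\zz^n)=2-2n+2\nu_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{basic}, Theorem~\ref{alphathm} and (\ref{euler}) give
$$2-2n+2\nu_n\ \le\ p(\zz^n)\ \le\ 2-2n+2\max\{\nu_n,\lceil3n/2\rceil-1\}.$$
Now apply Theorems~\ref{upper} and~\ref{lower}. Note that $\lceil3n/2\rceil-1$ is at most $2n-3$ for $n\ge4$, and at most $2n-10$ for $n\ge18$. The two remaining values, $p(\zz^2)=0$ and $p(\zz^3)=2$, are computed in~\cite{kl2}.
\end{proof}

\subsection{The function $q_{\zz^n}(\sigma)$}

A manifold with fundamental group $\zz^n$ must have $b^\pm\ge\nu_n$ and $b^++b^-\ge C(n,2)$. For large $n$ these conditions are almost sufficient.

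\begin{theorem}\label{geothm}
Let $n\ge8$, and let $b^+,b^-$ be integers with
$$b^+,b^-\ge\max\{\nu_n,\,3n/2\},\qquad b^++b^-\ge C(n,2)+4 .$$
Then there is a 4--manifold $M$ with $\pi_1(M)\cong\zz^n$ and $b^\pm(M)=b^\pm$.
\end{theorem}

\begin{proof}
Let $j=\min\{b^-,C-\nu_n\}$. Then $\nu_n\le j\le C-\nu_n$, and we take $\alpha$ as in Proposition~\ref{cyclic}. The integers $t^+=b^+-(C-j)$ and $t^-=b^--j$ are non-negative, and their sum is at least 4.

By adding copies of $\pm\cc P^2$ we find $M\in\calm(\zz^n,\alpha)$ such that $\Sigma=\Sigma(M)$ is odd and $b^\pm(M)=b^\pm+k$ for some $k\ge0$. Choose such an $M$ with $k$ least, and suppose that $k\ge1$.

Since $I(M)$ is a non-degenerate primitive sublattice of a unimodular lattice, its orthogonal complement has an isomorphic discriminant group. Thus $\Sigma$ is non-degenerate with cyclic discriminant group. Also $b^\pm(\Sigma)=t^\pm+k$, so $\Sigma$ is indefinite of rank at least 6. The vectors of even square form a sublattice $\Sigma_0$ of index 2. The filtration $\Sigma_0\subset\Sigma\subset\Sigma^*\subset\Sigma_0^*$ shows that the discriminant group of $\Sigma_0$ is generated by three elements.

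By Nikulin~\cite[Corollary 1.13.5]{ni}, a non-degenerate indefinite even lattice has $H$ as an orthogonal summand if its rank exceeds the minimal number of generators of its discriminant group by at least 3. So $\Sigma_0$ contains $H$, and hence $\Sigma=H\oplus\Sigma'$ with $\Sigma'$ odd.

Let $u,v$ be the standard basis of $H$, and let $\eta\in\Sigma'$ have odd square. Then $u$ and $v+\eta$ span a copy of $\langle1\rangle\oplus\langle-1\rangle$ whose orthogonal complement is isometric to $u^\perp/\zz u\cong\Sigma'$. Thus $\Sigma\cong\langle1\rangle\oplus\langle-1\rangle\oplus\Sigma'$. Two applications of Theorem~\ref{split} replace $k$ by $k-1$ and $\Sigma$ by the odd lattice $\Sigma'$. This contradicts the choice of $M$, so $k=0$.
\end{proof}

\begin{corollary}\label{qcor}
Let $n\ge70$. For every $\sigma\in\zz$,
$$0\ \le\ q_{\zz^n}(\sigma)-\max\{\,2-2n+C(n,2),\ |\sigma|+p(\zz^n)\,\}\ \le\ 5 .$$
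Moreover, $q_{\zz^n}(\sigma)=|\sigma|+p(\zz^n)$ whenever $|\sigma|\ge C(n,2)+4-2\nu_n$.
\end{corollary}

\begin{proof}
By reversing orientation, assume $\sigma\ge0$. The lower bound follows from $\beta_2\ge C$ and the definition of $p$. Since $\nu_n\ge3n/2$, Theorem~\ref{geothm} applies to
$$b^-=\max\{\nu_n,\lceil(C+4-\sigma)/2\rceil\},\qquad b^+=b^-+\sigma.$$
The resulting manifold has signature $\sigma$ and $\beta_2\le\max\{\sigma+2\nu_n,\,C+5\}$. If $\sigma\ge C+4-2\nu_n$, it has $\beta_2=\sigma+2\nu_n$. Now use (\ref{euler}) and part (4) of Theorem~\ref{pthm}.
\end{proof}

\section{Problems}\label{secprob}

\begin{enumerate}
\item What is the growth of $p(\zz^n)$ for smooth manifolds? The lower bound $2n-O(\log n)$ applies to them, but we have not improved the quadratic upper bound of~\cite{kl2} in that category. Miller Eismeier~\cite{me} showed that the smooth and topological versions of $q$ differ for some group, and raised the same question for $p$. A smooth lower bound exceeding $2n-4$ for one $n\ge2$ would show that they differ for $p$ as well.

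\item Compute $\nu_n$ for all $n$. How far can it exceed the immersion dimension of $\rr P^{n-1}$? Is $2n-\nu_n$, or equivalently $2n-p(\zz^n)$, unbounded?

\item For $n\ge70$, once $\nu_n$ is known, Theorem~\ref{geothm} leaves undecided only points with $C(n,2)\le\beta_2\le C(n,2)+3$. Which of these occur? Not all do, since $\beta_2=C(n,2)$ forces the intersection form to be even.
\end{enumerate}

\end{document}
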